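\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dh}{\widehat{\D}}
\newcommand{\Dd}{\D^{\dagger}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\sol}{\mathcal{S}ol}
\newcommand{\rh}{R\mathcal{H}om}
\newcommand{\rih}{R\mathcal{I}hom}
\newcommand{\ltens}{\overset{L}{\otimes}}
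\newcommand{\ctens}{\overset{+}{\otimes}}
\newcommand{\dinv}[1]{\underline{#1}^{-1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title{\bf A CRITERION FOR THE CAUCHY-KOWALEVSKAYA-KASHIWARA THEOREM WITH GROWTH CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on a coherent $\D$-module and a holomorphic map for the Cauchy-Kowalevskaya-Kashiwara theorem to hold with growth conditions and holomorphic parameters. Fuchsian systems satisfy it. For holonomic systems it is equivalent to the validity of the theorem without growth conditions. For general systems it is strictly stronger.
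\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $f:X\to Y$ be a holomorphic map and $\M$ a coherent $\D_Y$-module. Kashiwara \cite{Ka70} showed that, when $f$ is non characteristic for $\M$, taking Cauchy data identifies the holomorphic solutions of $\M$ along $X$ with those of the induced system $\dinv f\M$. Under the same hypothesis, Prelli \cite{Pr08b} obtained an isomorphism on the subanalytic site
\[
f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\OO^\lambda_Y)\simeq\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\OO^\lambda_X),
\tag{$*$}
\]
where $\OO^\lambda$, for $\lambda=\varnothing,t,\w,\omega$, is respectively $R\rho_*\OO$, the tempered or the Whitney holomorphic functions of \cite{KS01}, or $\rho_!\OO$.

Without growth conditions the hypothesis can be weakened. Laurent and Monteiro Fernandes \cite{LM88}, following \cite{BG73} and \cite{KKS79}, proved the convergence of formal solutions of Fuchsian systems. For one Fuchsian operator along a hypersurface, the domain of the solutions is estimated in \cite{Po05}. With growth conditions, microlocal versions of the non characteristic Cauchy problem are treated in \cite{KMS01} and \cite{Sa26}, and boundary values of tempered solutions of regular-specializable systems in \cite{Ya10}. For regular holonomic modules, tempered and ordinary solutions agree (see \cite{KS01}), so the tempered case of $(*)$ holds for every $f$.

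Our purpose is to find the exact range of validity of $(*)$. For a submanifold $X\subset Y$ we define a ring $\Dd$ of differential operators of infinite order along $X$, and the ideal $\J$ of those which see only a finite jet along $X$. We call $X$ \emph{admissible} for $\M$ if $(\Dd/\J)\ltens_{\D_Y}\M=0$. For a square system this means that there is an inverse modulo $\J$. Maps are handled through their graphs. We prove the following.
\begin{itemize}
\item[(A)] The isomorphism $(*)$ holds for every $\lambda$, and with arbitrary holomorphic parameters, if and only if $f$ is admissible for $\M$. The tempered case alone implies admissibility (Theorem \ref{main}).
\item[(B)] In any codimension, $(*)$ holds for all Fuchsian systems (Corollary \ref{corfuchs}). This contains the theorem of \cite{Pr08b} and adds growth conditions to the convergence theorem of \cite{LM88}. Here $\dinv f\M$ need not be coherent.
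\item[(C)] If $\M$ is holonomic, possibly irregular, and $f$ is arbitrary, then for each $\lambda$ the isomorphism $(*)$ holds if and only if it holds for ordinary sheaves of holomorphic solutions (Theorem \ref{hol}).
\item[(D)] Statement (C) is false for coherent modules, already in codimension two, both for $\lambda=t$ and for $\lambda=\w$. Moreover, the parameters cannot be omitted from the equivalence in (A) (Proposition \ref{counter}).
\end{itemize}
We do not treat the analogue of (C) for non-holonomic modules along a hypersurface.

The proof of (A) has two halves. For sufficiency we represent $f^{-1}\OO^\lambda_Y$ by series of distributions whose orders grow linearly, since $\Dd$ acts on such series. For necessity we realize $\Dd$ as a space of tempered kernels, and then argue algebraically. The proof of (C) combines (A) with the irregular Riemann-Hilbert correspondence.\\

The paper is organized in five sections.

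\textbf{Section \ref{s1}} defines the morphism underlying $(*)$ and describes it in coordinates.

\textbf{Section \ref{s2}} introduces $\Dd$ and admissibility, and shows that Fuchsian systems are admissible.

\textbf{Section \ref{s3}} relates $\Dd$ to growth conditions. It contains both halves of the proof of (A) for submanifolds.

\textbf{Section \ref{s4}} proves a vanishing result for holonomic modules.

The theorems are stated and deduced in \textbf{Section \ref{s5}}, which ends with the counterexample.

\section{Subanalytic sheaves and the Cauchy morphism}\label{s1}

This section fixes the models used for holomorphic functions with growth conditions. Our references are \cite{KS01} and \cite{Pr08a} for subanalytic sheaves, and \cite{Ka03} for $\D$-modules.

\subsection{Notations and review}

Let $\rho:X\to X_{sa}$ be the morphism from a complex manifold to its subanalytic site. The letters $U,V$ denote relatively compact subanalytic open sets. Put
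\[
C_X^\varnothing(V)=C^\infty(V),\qquad C_X^{\w}(V)=C^\infty(X)|_V,\qquad C_X^\omega(V)=\Gamma(\overline V;\C^\infty_X),
\]
and let $C^t_X(V)$ be the space of smooth functions on $V$ whose derivatives all have polynomial growth at $\partial V$. Let $\C^\lambda_X$ be the sheaf on $X_{sa}$ associated with $C_X^\lambda$. A superscript $\bullet$ denotes the Dolbeault complex with the given coefficients. Then $(\C^\lambda_X)^\bullet$ represents $\OO^\lambda_X$. We use the following known facts.
\begin{itemize}
\item[(S1)] Every $V$ is a finite union of locally cohomologically trivial (l.c.t.) sets, that is, sets $U$ with $\rh(\CC_U,\CC_X)\simeq\CC_{\overline U}$. For such sets $R\Gamma(U;\C^\lambda_X)\simeq C_X^\lambda(U)$. For $\lambda=t$ this holds for every $U$, so the Mayer-Vietoris sequences of $C^t_X$ are short exact \cite{KS01,Pr08a}.
\item[(S2)] A presheaf which vanishes on the empty set and has short exact Mayer-Vietoris sequences is a sheaf, with no higher cohomology on any $U$ \cite{GS16}.
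\item[(S3)] If $V\subset\CC^n$ is pseudoconvex, then $H^j(V;\OO^t)=0$ for $j>0$ \cite{Sc20}.
\item[(S4)] If $p:X\to Y$ is a submersion, then $p^{-1}\OO^\lambda_Y\xrightarrow{\sim}\rh_{\rho_!\D_X}(\rho_!\D_{X\to Y},\OO^\lambda_X)$. For $\lambda=t,\w$ see \cite[Corollaries A.3.7 and A.4.8]{Pr13}. For $\lambda=\varnothing,\omega$ this is the holomorphic Poincar\'e lemma, since $p^{-1}$ commutes with $R\rho_*$ and $\rho_!$.
\end{itemize}

Let $\M\in D^b_{\rm coh}(\D_Y)$ and let $f:X\to Y$ be holomorphic. Set
\[
\sol^\lambda(\M)=\rh_{\rho_!\D_Y}(\rho_!\M,\OO^\lambda_Y),\qquad \dinv f\M=\D_{X\to Y}\ltens_{f^{-1}\D_Y}f^{-1}\M .
\]
Pull-back of forms defines the \emph{Cauchy morphism}
\[
\kappa^\lambda_f(\M):f^{-1}\sol^\lambda(\M)\longrightarrow\sol^\lambda(\dinv f\M),
\]
which is compatible with composition of maps. To say that $(*)$ holds means that $\kappa_f^\lambda(\M)$ is an isomorphism. Applying $\rho^{-1}$ gives, for each $\lambda$, the classical morphism $\kappa_f(\M):f^{-1}\sol(\M)\to\sol(\dinv f\M)$.

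Locally $\M$ is represented by a bounded complex $\LL$ of free modules of finite rank. For a module or complex $F$ we write $\LL(F)$ for $\Ho_\D(\LL,F)$. Its differential is given by matrices of differential operators, denoted collectively by $P$. Thus $\LL(F)$ makes sense as soon as these operators act on $F$. The functor $\LL(\cdot)$ is exact and preserves quasi-isomorphisms.

\subsection{The case of a submanifold}

Let $Y$ be open in $\CC^n_x\times\CC^d_y$, with $d\ge1$, and let $i:X=\{y=0\}\hookrightarrow Y$. For $k\in\NN^d$ and $\beta\in\NN^n$ put
\[
\br k=|k|+1,\qquad \partial^{[\beta]}=\partial_x^\beta/\beta!,\qquad c_ku=\tfrac1{k!}\,i^*(\partial_y^ku).
\]
The $c_k$ form a basis of the left $\D_X$-module $\D_{X\to Y}$. For $U\subset X$ let $C^\lambda_Y(U)=\varinjlim_{V\supset U}C^\lambda_Y(V)$, and consider the Taylor morphism
\[
\gamma_U:C^\lambda_Y(U)^\bullet\longrightarrow C^\lambda_X(U)^\bullet[[y]],\qquad u\mapsto\sum_k(c_ku)\,y^k .
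\]
If $n=0$ it does not depend on $\lambda$. If $n\ge1$, set
\[
\delta(x)=\min\bigl(\tfrac12,\operatorname{dist}(x,\CC^n\setminus U)\bigr),\qquad V_N(U)=\{(x,y):x\in U,\ |y|<\delta(x)^N\}.
\]
By the \L ojasiewicz inequality, the sets $V_N=V_N(U)$, for $N$ large, are cofinal among the subanalytic open neighborhoods of $U$ in $Y$. Let $\OO^t(U)\{y\}$ be the space of series $\sum u_ky^k$ with $u_k\in\OO(U)$ and $|u_k|\le\delta^{-N\br k}$, for some $N$ independent of $k$.

\begin{lem}\label{model}
{\rm(i)} If $\LL(\gamma_U)$ is a quasi-isomorphism for all l.c.t.\ sets $U$ in a neighborhood of $x_0\in X$, then $\kappa^\lambda_i(\M)$ is an isomorphism near $x_0$.

{\rm(ii)} Let $n\ge1$ and let $U$ be pseudoconvex. Then $R\Gamma(U;i^{-1}\OO^t_Y)\simeq\OO^t(U)\{y\}$, and $R\Gamma(U;\kappa^t_i(\M))$ is obtained by applying $\LL$ to the inclusion $\OO^t(U)\{y\}\subset\OO^t(U)[[y]]$.
\end{lem}

\begin{proof}
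(i) The sheaf $i^{-1}\C^\lambda_Y$ is associated with $U\mapsto C^\lambda_Y(U)$. On the other side,
\[
R\Gamma\bigl(U;\rh_{\rho_!\D_X}(\rho_!\D_{X\to Y},\C^\lambda_X)\bigr)\simeq\prod_kR\Gamma(U;\C^\lambda_X)\,y^k .
\]
By (S1), this $\rh$ is concentrated in degree zero, and its sections on an l.c.t.\ set are $C^\lambda_X(U)[[y]]$. So $\kappa^\lambda_i(\M)$ is associated with a morphism of complexes of presheaves which equals $\LL(\gamma_U)$ on l.c.t.\ sets. These sets cover every open set of the site.

(ii) We have $V_N(U_1)\cap V_N(U_2)=V_N(U_1\cap U_2)$, and the sets $V_N(U_1)\cup V_N(U_2)$ are cofinal among the neighborhoods of $U_1\cup U_2$. Hence the presheaf $U\mapsto C^t_Y(U)$ satisfies the hypothesis of (S2), and $\gamma_U$ computes derived sections. Since $-\log\delta$ is plurisubharmonic, $V_N$ is pseudoconvex. It remains to apply (S3) to $U$ and $V_N$, and to note that $\varinjlim_N\OO^t(V_N)=\OO^t(U)\{y\}$ by the Cauchy inequalities.
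\end{proof}

\section{Differential operators along a submanifold}\label{s2}

The ring introduced in this section is modelled on the $p$-adic rings of \cite{MN90} and \cite{Be96}, with the ideal of the submanifold in the role of $p$. No result about those rings is used.

\subsection{The ring $\Dd$}

Let $X\subset Y$ be a closed submanifold with ideal $\I$. The sheaf of rings
\[
\Dh=\varprojlim_j(\D_Y/\I^j\D_Y)|_X
\]
acts faithfully on the formal completion of $\OO_Y$ along $X$.

\begin{df}
A section $H$ of $\Dh$ belongs to $\Dd$ if
\begin{itemize}
\item[\rm(a)] locally there is $N$ such that, for all $j\ge1$, the class of $H$ modulo $\I^j\D_Y$ has order at most $Nj$;
\item[\rm(b)] $H$ maps the sheaf $\OO_Y|_X$ into itself.
\end{itemize}
It belongs to $\J$ if, in addition, locally $H\I^j=0$ for some $j$.
\end{df}

In coordinates, a section of $\Dh$ is an arbitrary family of formulas
\begin{equation}\label{matrix}
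c_lH=\sum_{k,\beta}a_{lk\beta}(x)\,\partial^{[\beta]}c_k\qquad(l\in\NN^d),
\end{equation}
each sum being finite, with holomorphic coefficients. These formulas make $F[[y]]$ a $\Dh$-module for any $\D_X$-module $F$.

\begin{lem}\label{coeff}
A section $H$ of $\Dh$ belongs to $\Dd$ if and only if locally there is $N$ such that
\begin{equation}\label{bounds}
a_{lk\beta}=0\ \text{ for }\ |k|+|\beta|>N\br l,\qquad |a_{lk\beta}|\le N^{\br l}.
\end{equation}
\end{lem}

\begin{proof}
Write $H=\sum y^lH_l(x,\partial_x,\partial_y)$. The triangular relations $c_lH=\sum_{l'\le l}c_{l-l'}H_{l'}$ give
\[
\max_{l'\le l}(\ord c_{l'}H-|l'|)=\max_{l'\le l}(\ord H_{l'}-|l'|).
\]
So (a) is equivalent to the first condition in \eqref{bounds}. The two conditions together imply (b), by the Cauchy inequalities.

Conversely assume (a) and (b). Consider the Banach space of bounded holomorphic functions on the unit polydisc centered at $(x_0,0)$. By (b) it is the union, over large integers $C$, of the closed absolutely convex sets
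\[
\{u:\ |c_lHu(x)|\le C^{\br l}\text{ for all $l$ and all }|x-x_0|\le1/C\}.
\]
By Baire's theorem one of them is a neighborhood of zero. Now $a_{lk\beta}(x')$ is the value at $x'$ of $c_lH((x-x')^\beta y^k)$. The function $(x-x')^\beta y^k$ has norm at most $2^{|\beta|}$, and we may assume $|\beta|\le N\br l$. This gives the second condition.
\end{proof}

Condition (b) and the first condition in \eqref{bounds} are stable under products. So $\Dd$ is a ring, and it contains $\D_Y|_X$. Let $e_r=\sum_{|k|\le r}y^kc_k$ be the truncation operator. It is an idempotent of $\Dd$, and $H\in\Dd$ lies in $\J$ exactly when locally $H=He_r$ for some $r$. Since the sums \eqref{matrix} are finite, $e_r\Dh\subset\J$. Consequently $\J$ is a two-sided ideal of $\Dd$, and
\begin{equation}\label{kills}
\J\cdot(\Dh/\Dd)=0 .
\end{equation}

\subsection{Admissibility}

\begin{df}
Let $\M\in D^b_{\rm coh}(\D_Y)$. The submanifold $X$ is admissible for $\M$ if $(\Dd/\J)\ltens_{\D_Y|_X}\M|_X=0$. A holomorphic map $f:X\to Y$ is admissible for $\M$ if its graph in $X\times Y$ is admissible for $\OO_X\boxtimes\M$.
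\end{df}

For a closed embedding the two notions agree, as will be seen in \S\ref{proofs}. A bounded complex of finite free modules is acyclic if and only if it is contractible, and this property passes to its dual. So $X$ is admissible if and only if $\LL(\Dd/\J)$ is acyclic, that is, if and only if locally there are matrices $H$ over $\Dd$ with
\begin{equation}\label{homotopy}
PH+HP\equiv1\pmod\J .
\end{equation}

\begin{prop}\label{alg}
The submanifold $X$ is admissible for $\M$ if and only if $\rh_{\D_Y|_X}(\M|_X,\Dh/\Dd)=0$.
\end{prop}

\begin{proof}
Necessity follows from \eqref{kills} and \eqref{homotopy}. For the converse, let $J\subset R\subset\widehat R$ be the stalks of $\J\subset\Dd\subset\Dh$ at a point. Let $C$ be a bounded complex of finitely generated projective right $R$-modules such that $C\otimes_R(\widehat R/R)$ is acyclic. We show that $C\otimes_R(R/J)$ is acyclic. The proposition is the case $C=\LL(R)$.

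(i) Let $m$ be the top degree of $C$, and write $M=H^m(C)=R^p/QR^q$ for a matrix $Q$. By hypothesis
\begin{equation}\label{top}
R^p/QR^q\xrightarrow{\ \sim\ }\widehat R^p/Q\widehat R^q .
\end{equation}
We claim that $(e_NR)^p\to M$ is surjective for some $N$. The map $k\mapsto\br kk$ is injective on $\NN^d$. Hence the elements
\[
G=\sum_ky^kc_{\br kk},\qquad G'=\sum_ky^{\br kk}c_k
\]
of $\widehat R$ satisfy $GG'=1$. By the surjectivity of \eqref{top}, $G\cdot1_p=QA+B$, where $A$ is a matrix over $\widehat R$ and $B$ a matrix over $R$. Therefore $1=QAG'+BG'$.

Let $N$ satisfy \eqref{bounds} for the entries of $B$. Then $c_k$ occurs in $c_lBG'$ only if $|k|\br k\le N\br l$. For $|k|>N$ this forces $|l|>|k|$. Thus $B'=BG'(1-e_N)$ strictly raises the degree in $y$, and $e_NB'=0$. In particular $1-B'$ is invertible over $\widehat R$. From
\[
(1-e_N)(1-B')=1-e_N-B'=QAG'(1-e_N)
\]
we see that the columns of $(1-e_N)1_p$ lie in $Q\widehat R^q$. By the injectivity of \eqref{top} they vanish in $M$. This proves the claim.

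(ii) We argue by induction on the length of $C$. The module $F=(e_NR)^p$ is projective, and $F\otimes_R(\widehat R/R)=F\otimes_R(R/J)=0$. If $C$ has a single term, it is a quotient of $F$ and we are done. Otherwise lift $F\to M$ to a morphism $F[-m]\to C$, and let $C'$ be its cone. The complexes $C$ and $C'$ have the same tensor products with $\widehat R/R$ and with $R/J$. The last differential of $C'$ is surjective, hence split. So $C'$ is homotopy equivalent to a complex of finitely generated projective modules shorter than $C$.
\end{proof}

\subsection{Fuchsian systems}

We use the Fuchsian condition of \cite{KKS79} and \cite{LM88} in the following form.

\begin{df}
An operator $P=\sum p_{ab\beta}(x)y^a\partial_y^b\partial_x^\beta\in\D_{Y,x_0}$ of order $m$ is Fuchsian if each of its monomials has either $|a|>|b|$, or $|a|=|b|$ and $\beta=0$, and if the function
\[
p(x,y)=\sum_{|a|=|b|=m}p_{ab0}(x)\,y^a\bar y^b
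\]
satisfies $p(x_0,y)\ne0$ for all $y\neq0$. A coherent module $\M$ is Fuchsian along $X$ if, at each $x_0\in X$ and in some coordinates $(x,y)$, the stalk $\M_{x_0}$ is generated by elements each killed by a Fuchsian operator.
\end{df}

Regular-specializable modules are Fuchsian, with $p=|y|^{2m}$. So are the modules defined by $y\partial_y-x$ and by $y\partial_y^2+\partial_x$ on $\CC^2$. We need two further classes.

\begin{lem}\label{examples}
A coherent module $\M$ is Fuchsian along $X$ if it is supported by $X$, or if $X$ is non characteristic for $\M$.
\end{lem}

\begin{proof}
Let $u\in\M_{x_0}$. In the first case $u$ is killed by $\sum_{|a|=m}\partial_y^ay^a$ for large $m$. In the second case the Nullstellensatz gives an integer $m$ and operators $P_1,\dots,P_d$ of order $m$ killing $u$, such that the symbol of $P_\nu$ agrees with that of $\partial_{y_\nu}^m$ on the conormal space at $x_0$. Then $\sum y_\nu^mP_\nu$ is Fuchsian, with $p(x_0,y)=\sum|y_\nu|^{2m}$.
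\end{proof}

The estimates in the next lemma are those of the classical convergence theorems \cite{BG73,KKS79,LM88}. What we need in addition is the count of derivatives.

\begin{lem}\label{inverse}
A Fuchsian operator is invertible in $(\Dd/\J)_{x_0}$.
\end{lem}

\begin{proof}
We may assume $m\ge1$. In this proof $k$ and $l$ are integers. Write $P=P_0-Q$, where $P_0$ collects the monomials with $|a|=|b|$. Give the space $\mathcal P_k$ of homogeneous polynomials of degree $k$ in $y$ the $L^2$ norm of the unit sphere. On $\mathcal P_k$ the operators $y_\nu$ and $\partial_{y_\nu}$ have norms at most $1$ and $k+d$.

(i) The norm of $\mathcal P_k$ is proportional to that of $L^2(e^{-|y|^2})$, for which $y_\nu$ and $\partial_{y_\nu}$ are adjoint. Write $|p|^2=\sum q_{ab}(x)y^a\bar y^b$. Then $P_0^*P_0-\sum q_{ab}\partial_y^by^a$ preserves degrees and has order at most $2m-1$. Thus, in the Gaussian norm, for $u\in\mathcal P_k$, $k\ge1$ and $x$ near $x_0$,
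\[
\|P_0u\|^2\ge\int|p|^2|u|^2e^{-|y|^2}-Ck^{2m-1}\|u\|^2\ge(ck^{2m}-Ck^{2m-1})\|u\|^2 .
\]
The second inequality uses $|p|^2\ge c|y|^{4m}$ with $c>0$, and polar coordinates. Hence there is $r$ such that, for $k>r$, the operator $P_0$ has an inverse $G_k(x)$ on $\mathcal P_k$, holomorphic in $x$ and of norm at most $Ck^{-m}$.

(ii) Let $G$ be $G_k$ in degree $k>r$ and zero in lower degrees. Since $Q$ raises degrees, $H=\sum_{j\ge0}(GQ)^jG$ is a section of $\Dh$, and
\[
PH=1-e_r,\qquad HP(1-e_r)=1-e_r .
\]
The component of degree $l$ of $Hu$ involves only components of $u$ of degree at most $l$, and at most $ml$ derivatives in $x$. So $H$ satisfies (a).

To prove (b), let the components $u_k$ of $u$ be bounded by $C^{k+1}$ on a small polydisc in $x$ of radius $2\eps\le1$. Let $Q_\nu$ be the part of $Q$ raising the degree by $\nu$. The component of degree $l$ of $Hu$ is the sum, over the at most $2^l$ chains $r<k_0<\dots<k_j=l$, of
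\[
(G_{k_j}Q_{k_j-k_{j-1}})\cdots(G_{k_1}Q_{k_1-k_0})\,G_{k_0}u_{k_0}.
\]
Shrink the radius by $\eps/j$ at each bracket. By the Cauchy inequalities, and since $k_h\ge h$, the $h$-th bracket has norm at most
\[
C^{k_h-k_{h-1}}k_h^{-m}(k_h+j/\eps)^m\le C^{k_h-k_{h-1}}\bigl(2j/(\eps h)\bigr)^m .
\]
As $j^j\le e^jj!$, the product of these bounds is at most $C^l(2e/\eps)^{ml}$. Hence $Hu$ converges.
\end{proof}

\begin{prop}\label{fuchs}
If $\M$ is Fuchsian along $X$, then $X$ is admissible for $\M$.
\end{prop}

\begin{proof}
Let $D=\D_{Y,x_0}$, and let $F=\bigoplus_\nu D/DP_\nu$ be a finite sum with each $P_\nu$ Fuchsian. We first check that every $u\in F$ is killed by a Fuchsian operator (cf.\ \cite{LM88}).

Let $m\ge1$ bound the orders of the $P_\nu$. For $h\ge0$, let $W_h\subset D$ consist of the operators whose monomials satisfy $|\beta|+m|b|\le m|a|+h$. Then $W_hW_{h'}\subset W_{h+h'}$, $\bigcup W_h=D$ and $P_\nu\in W_0$. Filter $W_h$ by the order. By Gordan's lemma, $\gr W_0$ is a finitely generated commutative $\OO_{Y,x_0}$-algebra, and $\gr W_h$ is a finite module over it. For large $h$, the element $u$ lies in the image $F_h$ of $\bigoplus_\nu W_h$. The quotient filtration of the $W_0$-module $F_h$ is good, and $\gr F_h$ is killed by the product $\sigma$ of the principal symbols of the $P_\nu$. The characteristic variety of the submodule $W_0u$ is therefore contained in $\{\sigma=0\}$. So $u$ is killed by an element of $W_0$ whose principal symbol is a power of $\sigma$. Such an element is Fuchsian.

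Applying this to successive kernels, we obtain a left resolution of $\M_{x_0}$ by modules of the same form as $F$. For each of them $(\Dd/\J)_{x_0}\ltens_DF=0$, by Lemma \ref{inverse}. The same then holds for $\M_{x_0}$.
\end{proof}

\section{The ring $\Dd$ and growth conditions}\label{s3}

The ring $\Dd$ does not act on smooth functions in the naive way. For instance it contains $\exp(y_1\partial_{x_1})$, which gives a divergent series when applied to a general smooth function of $x$. In this section we replace smooth functions by suitable series of distributions. We then recover $\Dd$ from tempered functions.

\subsection{Series of distributions}

Assume $n\ge1$ and $\lambda\in\{\varnothing,t,\w\}$. Fix a polydisc $\Omega\Subset X$ and a set $U\Subset\Omega$. Put $R=\Gamma(\overline\Omega;\Dd)$ and $J=\Gamma(\overline\Omega;\J)$. For $j\ge1$ let
\[
L_j=\{x\in U:2^{-j-1}\le\delta(x)\le2^{-j+1}\}.
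\]
A \emph{weight} is a sequence $(\mu_j)_{j\ge1}$ of positive numbers which is arbitrary if $\lambda=\varnothing$, is $O(2^{Aj})$ for some $A$ if $\lambda=t$, and is $O(2^{-Aj})$ for every $A$ if $\lambda=\w$. Weights are stable under sums, shifts of the index and multiplication by $C^j$.

For $\alpha\in\NN^{2n}$ let $D^\alpha$ be the corresponding monomial in $\partial_x,\partial_{\bar x}$. The norms $\|\varphi\|_p=\sum_{|\alpha|\le p}\sup_U|D^\alpha\varphi|/\alpha!$ satisfy
\begin{equation}\label{norms}
\|\varphi\psi\|_p\le\|\varphi\|_p\|\psi\|_p,\qquad\|D^\alpha\varphi/\alpha!\|_p\le2^{p+|\alpha|}\|\varphi\|_{p+|\alpha|}.
\end{equation}

\begin{df}
Let $\A$ be the space of series $\sum u_ky^k$, with $u_k\in C^\infty(U)$, for which there is $N$ such that, for each $\alpha$, some weight $\mu$ satisfies
\[
\sup_{L_j}|D^\alpha u_k|\le\mu_j\,2^{Nj\br k}\qquad\text{for all }j,k.
\]
Let $\B$ be the space of series $\sum u_ky^k$, with $u_k$ distributions on $U$, for which there are $N$ and a weight $\mu$ such that
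\[
|u_k(\varphi)|\le\mu_j\,2^{Nj\br k}\,\|\varphi\|_{N\br k}
\]
for all $j,k$ and all test functions $\varphi$ supported in $L_j$. Let $\A_0\subset\A$ and $\B_0\subset\B$ consist of the series reduced to their constant term.
\end{df}

In both definitions a factor $C^{j\br k}$ can be absorbed by increasing $N$. We have $\A\subset\B$ and $\B_0[y]\subset\B\subset\B_0[[y]]$, and likewise for $\A$. All these spaces are stable under $\partial_{\bar x}$. Their Dolbeault complexes are taken in the variables $x$.

\begin{lem}\label{action}
The action of $R$ on $\B_0[[y]]$ preserves $\B$, and $J$ kills $\B_0[[y]]/\B$.
\end{lem}

\begin{proof}
Let $H\in R$ and $u\in\B$. By Lemma \ref{coeff}, $(Hu)_l(\varphi)$ is a sum of at most $C^{\br l}$ terms
\[
\pm\,u_k\bigl(\partial^{[\beta]}(a_{lk\beta}\varphi)\bigr),\qquad\br k+|\beta|\le C\br l .
\]
The Cauchy inequalities give $\|a_{lk\beta}\|_p\le C^{\br l+p}$. By \eqref{norms}, $Hu\in\B$. If $H\in J$, then $H=He_r$ for some $r$, and $e_r$ maps $\B_0[[y]]$ into $\B$.
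\end{proof}

\begin{lem}\label{regul}
The inclusions $\A^\bullet\subset\B^\bullet$ and $\A_0^\bullet\subset\B_0^\bullet$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
(i) We use cut-off functions of Ehrenpreis type (cf.\ \cite[\S1.4]{Ho83}). Let $\eta\ge0$ be a test function of integral one, supported in the unit ball, and let $\eta_r(x)=r^{-2n}\eta(x/r)$. For $q\ge1$ put
\[
\phi_j=\mathbf 1_{\{\delta\ge\frac342^{-j}\}}*\eta_r^{*q},\qquad r=2^{-j}/(4q).
\]
Thus $\phi_j=1$ where $\delta\ge2^{-j}$, $\phi_j=0$ where $\delta\le2^{-j-1}$, and $\phi_j\equiv0$ for $j\le0$. If $|\alpha|\le Nq$, we can put at most $N$ derivatives on each factor $\eta_r$. This gives $|D^\alpha\phi_j|\le C_N^q(2^{j+2}q)^{|\alpha|}$. We can also put all derivatives on one factor. Since $\sum_\alpha q^{|\alpha|}/\alpha!=e^{2nq}$, we obtain
\begin{equation}\label{cutoff}
\|\phi_j\|_{Nq}\le2^{N'jq},\qquad|D^\alpha\phi_j|\le C_\alpha2^q2^{j|\alpha|}\qquad(j,q\ge1),
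\end{equation}
where $N'$ depends only on $N$.

Set $\psi_j=\phi_j-\phi_{j-1}$ and $\chi_j=\phi_{j+2}-\phi_{j-3}$. The $\psi_j$ form a partition of unity on $U$. Both $\psi_j$ and $\dbar\phi_j$ are supported in $L_j$, and $\chi_j=1$ where $2^{-j-2}\le\delta\le2^{-j+2}$. Since $\delta$ is $1$-Lipschitz, in each of the pairs
\begin{equation}\label{pairs}
(\dbar\chi_j,\ \psi_j),\qquad(\chi_j-\chi_{j+1},\ \dbar\phi_j)
\end{equation}
the two supports are at distance at least $2^{-j-2}$.

(ii) Let $K$ be the Bochner-Martinelli-Koppelman convolution operator, so that $\dbar K+K\dbar=1$ on compactly supported currents. The entries $h$ of its kernel are constant multiples of $\bar x_\nu/|x|^{2n}$. Define $T$ and $S$ coefficient by coefficient, taking $q=\br k$ for the coefficient of $y^k$:
\begin{align*}
Tu_k&=\sum_{j\ge1}\chi_jK(\psi_ju_k),\\
Su_k&=\sum_{j\ge1}\Bigl(\dbar\chi_j\wedge K(\psi_ju_k)-(\chi_j-\chi_{j+1})K(\dbar\phi_j\wedge u_k)\Bigr).
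\end{align*}
Leibniz's rule and summation by parts give $\dbar T+T\dbar=1+S$.

(iii) On $L_i$ only the terms with $|i-j|\le5$ contribute. It therefore suffices to bound the $j$-th term by an expression of the required form in $j$.

The kernel is locally integrable and $K$ commutes with derivatives. So the second estimate in \eqref{cutoff} gives $T\A^\bullet\subset\A^\bullet$, the factor $C_\alpha2^{j|\alpha|}$ going into the weight. For the same reasons
\[
\|\psi_j\,{}^t\!K(\chi_j\varphi)\|_p\le C\|\psi_j\|_p\|\chi_j\|_p\|\varphi\|_p ,
\]
and the first estimate in \eqref{cutoff} gives $T\B^\bullet\subset\B^\bullet$.

Let $u\in\B^\bullet$. The coefficients of the $j$-th term of $Su_k$ are finite sums of smooth functions
\[
x\mapsto a(x)\,v\bigl(b\cdot h(x-\cdot)\bigr),
\]
where $v$ is a coefficient of the current $u_k$, and $a,b$ are coefficients of one of the pairs \eqref{pairs}. Since $h$ is homogeneous and real analytic away from zero,
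\[
|D^{\alpha+\alpha'}h(z)|\le\alpha!\,\alpha'!\,C^{j(1+|\alpha|+|\alpha'|)}\qquad\text{for }|z|\ge2^{-j-3}.
\]
With \eqref{norms} and \eqref{cutoff} this gives, for $x$ near the support of $a$,
\[
\|b\cdot(D^\alpha h)(x-\cdot)\|_{N\br k}\le\alpha!\,C^{j|\alpha|}\,2^{N''j\br k},
\]
where $N''$ does not depend on $\alpha$. The derivatives of $a$ are bounded by the second estimate in \eqref{cutoff}. Hence $S\B^\bullet\subset\A^\bullet$.

Thus $T$ is a contracting homotopy of $\B^\bullet/\A^\bullet$. It acts on each coefficient separately, so it also contracts $\B_0^\bullet/\A_0^\bullet$.
\end{proof}

\subsection{Solutions with growth conditions}

\begin{prop}\label{suff}
If the submanifold $X$ is admissible for $\M$, then $\kappa^\lambda_i(\M)$ is an isomorphism for $\lambda=\varnothing,t,\w,\omega$.
\end{prop}

\begin{proof}
The question is local. Choose $\Omega$ so that \eqref{homotopy} holds near $\overline\Omega$. Then
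\begin{equation}\label{acyclic}
\LL(F)\text{ is acyclic for every }R/J\text{-module }F.
\end{equation}
By Lemma \ref{model}, it suffices to show that $\LL(\gamma_U)$ is a quasi-isomorphism for $U\Subset\Omega$. All morphisms of complexes below are linear over $\Gamma(\overline\Omega;\D_Y|_X)$.

(i) Let $\lambda=\omega$. This also covers the case $n=0$. The map induced by $\gamma_U$ on cohomology is
\[
H^q(\overline U;\OO_Y|_X)\longrightarrow H^q(\overline U;\OO_X)[[y]].
\]
It is $R$-linear, because $R$ acts on the sheaf $\OO_Y|_X$ according to \eqref{matrix}. It is bijective between the images of each idempotent $e_r$. So its kernel and cokernel are killed by every $e_r$, hence by $J$. We conclude by \eqref{acyclic}.

(ii) Let $n\ge1$ and $\lambda\ne\omega$. Consider the smooth functions on $V_N$ each derivative of which is bounded, over the sets $L_j$, by a weight. Let $\F$ be the inductive limit of these spaces as $N\to\infty$. We show that $\LL$ turns the Taylor morphism $\F^\bullet\to\A_0^\bullet[[y]]$ into a quasi-isomorphism. Here $\F^\bullet$ is the Dolbeault complex in all the variables.

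By the Cauchy inequalities, the kernel of $\dbar_y$ on $\F$ is $\A$. Choose a regularized distance $\sigma\in C^\infty(U)$, with $c\delta\le\sigma\le\delta$ and $|D^\alpha\sigma|\le C_\alpha\delta^{-|\alpha|}$ \cite[Ch.~VI, \S2]{St70}. The substitution $y=\sigma(x)^Ny'$ and its inverse preserve bounds by weights. After this substitution, a $\dbar_y$-closed form of positive degree in $d\bar y$ on $V_N$ is defined on $U\times\{|y'|<1\}$. The Dolbeault-Grothendieck operator in $y'$ commutes with derivatives in $x$. It provides a primitive, with bounds by weights, on a fixed smaller polydisc in $y'$, hence on some $V_{N'}$. Therefore $\A^\bullet\to\F^\bullet$ is a quasi-isomorphism.

By Lemma \ref{regul}, the cone of $\F^\bullet\to\A_0^\bullet[[y]]$ is now quasi-isomorphic to $(\B_0[[y]]/\B)^\bullet$. By Lemma \ref{action} and \eqref{acyclic}, it becomes acyclic after applying $\LL$.

(iii) Let $\lambda=\varnothing$ or $t$. A point $(x,y)\in V_{N+1}$ is at distance at least $c_N\delta(x)^N$ from $\partial V_N$, and a point of $V_N$ is at distance at most $C\delta(x)$ from it. Hence $C^\lambda_Y(U)=\F$. Also $C^\lambda_X(U)=\A_0$, so (ii) is the required statement.

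(iv) Let $\lambda=\w$. Let $\mathcal W$ be the quotient of $C^\infty(X)$ by the functions flat on $\partial U$. Taking jets along $\partial U\times\{0\}$ gives exact sequences
\begin{gather*}
0\to\F\to C^{\w}_Y(U)\to\mathcal W[[y,\bar y]]\to0,\\
0\to\A_0[[y]]\to C^{\w}_X(U)[[y]]\to\mathcal W[[y]]\to0.
\end{gather*}
In the first one, surjectivity is Borel's lemma. A function flat on $\partial U\times\{0\}$ defines an element of $\F$, by Taylor's formula. Conversely, an element of $\F$ multiplied by a cut-off function of $y/\sigma(x)^N$ extends by zero to such a flat function. The second sequence is exact for the same reason. The Taylor morphism $\mathcal W[[y,\bar y]]^\bullet\to\mathcal W^\bullet[[y]]$ is a quasi-isomorphism, by the formal Poincar\'e lemma in $\bar y$. So the result follows again from (ii).
\end{proof}

\subsection{Tempered kernels}

\begin{prop}\label{nec}
Let $Z=\CC^{\dim Y}$. If $\kappa^t_{i\times\id_Z}(\M\boxtimes\D_Z)$ is an isomorphism, then $X$ is admissible for $\M$.
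\end{prop}

\begin{proof}
Fix $x_0\in X$ and put $m=n+d$. Let $(x',y')$ be the coordinates of $Z$, and set $z=(x'-x,y')\in\CC^m$. For $I\subset\{1,\dots,m\}$ consider the pseudoconvex subset of $X\times Z$
\[
U_{I,\eps}=\{|x-x_0|<\eps,\ \ |z_\nu|<\eps\text{ for all }\nu,\ \ z_\nu\ne0\text{ for }\nu\in I\}.
\]
Let $G_I\subset\widehat G_I$ be the inductive limit, as $\eps\to0$, of $\OO^t(U_{I,\eps})\{y\}\subset\OO^t(U_{I,\eps})[[y]]$. The ring $\D_{Y,x_0}$ acts in the variables $(x,y)$, with $(x',y')$ fixed. By Lemma \ref{model}(ii), $\LL(\widehat G_I/G_I)$ is acyclic.

Put $z_I=\prod_{\nu\in I}z_\nu$. An element of $\widehat G_I$ is a series $\sum u_l(x,z)y^l$ whose coefficients are meromorphic on a common neighborhood of $(x_0,0)$, with poles on $z_I=0$. It lies in $G_I$ exactly when, for some $N$ and on a common neighborhood, each $z_I^{N\br l}u_l$ is holomorphic and bounded by $N^{\br l}$.

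Decompose the Laurent expansions in $z$ according to the set of variables which have a negative exponent. By the Cauchy inequalities this decomposition preserves $G_I$ and $\widehat G_I$. It follows that the \v Cech complex
\[
0\to G_\emptyset\to\bigoplus_{|I|=1}G_I\to\dots\to G_{\{1,\dots,m\}}\to0
\]
has cohomology only in its last degree. That cohomology is represented by the series in which all exponents of $z$ are negative. The same holds for $\widehat G$.

To $u\in\widehat G_{\{1,\dots,m\}}$ associate the operator
\[
g\mapsto\operatorname{Res}_{z=0}\,u\,g(x',y')\,dx'\,dy' .
\]
This correspondence is left $\D_{Y,x_0}$-linear. It sends $y^la(x)(x'-x)^{-\beta-\mathbf 1}y'^{-k-\mathbf 1}$ to $y^la(x)\partial^{[\beta]}c_k$, where $\mathbf 1=(1,\dots,1)$. It therefore identifies the top cohomology for $\widehat G$ with $\Dh_{x_0}$. By Lemma \ref{coeff} it identifies the one for $G$ with $\Dd_{x_0}$.

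Thus $(\Dh/\Dd)_{x_0}$ has a finite resolution by sums of the modules $\widehat G_I/G_I$. Hence $\LL((\Dh/\Dd)_{x_0})$ is acyclic, and Proposition \ref{alg} applies.
\end{proof}

\section{Holonomic modules}\label{s4}

In this section we show that, for a holonomic module localized along $X$, the vanishing of its ordinary solutions on $X$ forces that of its tempered solutions with parameters. We use the enhanced ind-sheaves of \cite{DK16}, and regard subanalytic sheaves as ind-sheaves \cite{KS01}. The passage from enhanced ind-sheaves to sheaves, and its behavior under inverse images, is studied in \cite{DK21}.

\subsection{A lemma on enhanced sheaves}

Let $s$ be the coordinate of $\R$ and let $\overline\R=[-\infty,+\infty]$. We call $F\in D^b(\CC_{Y\times\R})$ constructible if its extension by zero to $Y\times\overline\R$ is $\R$-constructible. We call it normalized if $F\simeq\CC_{\{s\ge0\}}\ctens F$, where $\ctens$ is convolution in $s$. In that case there is a natural morphism $F\to\tau_cF$ for $c\ge0$, where $\tau_c$ is translation by $c$. Let $F^*$ be the pull-back of the Verdier dual of $F$ by $s\mapsto-s$.

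Let $F$ be constructible and normalized. Fix $x\in Y$, and let $B_\eps$ be the open coordinate ball of small radius $\eps$ around $x$. With $r:Y\times\R\to\R$ the projection, put
\[
F_\eps=Rr_*(F_{\overline B_\eps\times\R}).
\]
This is a finite direct sum of shifts of constant sheaves on intervals \cite[\S1]{KS18}. It is normalized, so the intervals have the form $[a,b)$ with $-\infty<a<b\le+\infty$.

\begin{lem}\label{bars}
Assume that $F|_{\{x\}\times\R}=0$ and $\varinjlim_\eps H^*(\R;F_\eps)=0$. Then for every $\eps$ there is $\eps'<\eps$ such that the morphism $F_\eps\to\tau_1F_{\eps'}$ is zero.
\end{lem}

\begin{proof}
Choose an integer $T>0$ such that all finite endpoints of the intervals of $F_\eps$ lie in $(-T,T)$. For small $\eps'$ the map $H^*(\R;F_\eps)\to H^*(\R;F_{\eps'})$ is zero, since its source has finite dimension. For fixed $s$ and small $\eps'$, constructibility gives $(F_{\eps'})_s\simeq F_{(x,s)}=0$ \cite[Lemma 8.4.7]{KS90}. So we may also assume that $F_{\eps'}$ vanishes at all integers of $[-T,T]$.

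Write $F_{\eps'}=F^-\oplus F^0\oplus F^+$, according as the intervals lie in $(-\infty,-T)$, $(-T,T)$ or $(T,+\infty)$. The component $F_\eps\to F^-$ is zero because the supports are disjoint. The intervals of $F^0$ have length less than one, so $F^0\to\tau_1F^0$ is zero. Finally, the support of $F^+$ lies in $(T,+\infty)$, where $F_\eps$ is constant with value $R\Gamma(\R;F_\eps)$. Therefore
\[
\Ho(F_\eps,F^+)\simeq\Ho\bigl(R\Gamma(\R;F_\eps),R\Gamma(\R;F^+)\bigr),
\]
and the component $F_\eps\to F^+$ is zero by the choice of $\eps'$.
\end{proof}

\subsection{Vanishing with parameters}

Let $\M\in D^b_{\rm hol}(\D_Y)$, and let $p,q$ be the projections from $W=Y\times Z$ to $Y$ and $Z$. We use the following results. The first three are from \cite[\S\S4, 8, 9]{DK16}.
\begin{itemize}
\item[(E1)] Locally $\sol^\E(\M)\simeq\CC^\E\ctens F$ with $F$ constructible. On holonomic complexes $\sol^\E$ commutes with inverse images, and $\sol(\M)\simeq\rh^\E(\CC^\E,\sol^\E(\M))$.
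\item[(E2)] Up to a shift, $\sol^\E$ takes the dual $\mathbb D\M$ to $\mathrm D^\E\sol^\E(\M)$. Moreover $\mathrm D^\E(\CC^\E\ctens F)\simeq\CC^\E\ctens F^*$, functorially in $F$.
\item[(E3)] Up to a shift, $\D_{Z\leftarrow W}\ltens_{\D_W}\OO^\E_W\simeq\E q^!\OO^\E_Z$. This object is stable, so $\rih^\E(\cdot,\E q^!\OO^\E_Z)$ is unchanged when $\CC^\E\ctens$ is applied to its argument.
\item[(E4)] For $\mathcal N\in D^b_{\rm hol}(\D_W)$ there is a $\D_W$-linear isomorphism
\[
\mathcal N\ltens_{\OO_W}\OO^t_W\simeq\rih^\E(\sol^\E(\mathcal N),\OO^\E_W).
\]
It is obtained by applying $\rih^\E(\CC^\E,\cdot)$ to \cite[Theorem 4.5]{KS16}.
\end{itemize}

\begin{prop}\label{vanish}
Let $i:X\hookrightarrow Y$ be a closed submanifold and let $\M\in D^b_{\rm hol}(\D_Y)$. Assume that $\dinv i\M=0$ and $i^{-1}\sol(\M)=0$. Then
\[
(i\times\id_Z)^{-1}\sol^t(\M\boxtimes\D_Z)=0
\]
for every complex manifold $Z$.
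\end{prop}

\begin{proof}
(i) After shrinking $Y$, write $\sol^\E(\M)\simeq\CC^\E\ctens F$. By (E1) its inverse image on $X$ is zero. Replacing $F$ by $\CC_{\{s\ge0\}}\ctens F_{(Y\setminus X)\times\R}$, we may assume that $F$ is normalized and vanishes on $X\times\R$. For $x\in X$, (E1) and \cite[Proposition 4.7.9]{DK16} give
\[
H^j\sol(\M)_x\simeq\varinjlim_\eps\varinjlim_{c\to+\infty}\Ho(\CC_{B_\eps\times[-c,+\infty)},F[j])\simeq\varinjlim_\eps H^j(\R;F_\eps).
\]
For the last step, open and closed balls are mutually cofinal, and $F_\eps$ vanishes near $-\infty$. So Lemma \ref{bars} applies at every $x\in X$.

(ii) We keep the names $p,q$ for their products with $\id_{\overline\R}$, and let $\pi:W\times\overline\R\to W$ be the projection. For a bounded complex $G$ of ind-sheaves on $Z\times\overline\R$ put
\[
\Phi(F,G)=R\pi_*\rih(p^{-1}F^*,q^!G),\qquad\Psi^j(F,G)=(i\times\id_Z)^{-1}H^j\Phi(F,G),
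\]
where $F^*$ is extended by zero. We claim that
\begin{equation}\label{zero}
\Psi^j(F,G)\longrightarrow\Psi^j(\tau_cF,G)
\end{equation}
is zero for all $j$, if $G$ has at most $c$ nonzero cohomology objects.

First let $G$ be an ordinary sheaf and $c=1$. Then $\Phi(F,G)$ is a complex of ordinary sheaves. For $Z'\subset Z$ open, adjunction and base change give
\[
R\Gamma(B_\eps\times Z';\Phi(F,G))\simeq R\Ho\bigl(\CC_{Z'}\boxtimes Rr_!(F^*|_{B_\eps\times\R}),\ G|_{Z'\times\R}\bigr).
\]
By duality, $Rr_!(F^*|_{B_\eps\times\R})\simeq(Rr_*(F|_{B_\eps\times\R}))^*$. The morphism
\[
Rr_*(F|_{B_{2\eps}\times\R})\longrightarrow Rr_*(\tau_1F|_{B_{\eps'}\times\R})
\]
factors through $F_\eps\to\tau_1F_{\eps'}$, so it vanishes for suitable $\eps'$. Hence \eqref{zero} is zero on all stalks, and is therefore zero.

Every ind-sheaf is a filtrant inductive limit of sheaves. The functor $\Psi^j(F,\cdot)$ commutes with such limits, since $F^*$ is a complex of sheaves and $\pi$ is proper \cite[Ch.~5]{KS01}. So the claim holds when $G$ is an ind-sheaf. It also holds with $F$ replaced by any translate. The general case follows by induction on $c$, from the long exact sequence of a truncation triangle of $G$.

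(iii) Up to shifts, (E1)--(E4) give
\begin{align*}
\sol^t(\M\boxtimes\D_Z)&\simeq\D_{Z\leftarrow W}\ltens_{\D_W}\bigl(\dinv p\mathbb D\M\ltens_{\OO_W}\OO^t_W\bigr)\\
&\simeq\rih^\E\bigl(\E p^{-1}\sol^\E(\mathbb D\M),\ \D_{Z\leftarrow W}\ltens_{\D_W}\OO^\E_W\bigr)\\
&\simeq\rih^\E\bigl(\CC^\E\ctens p^{-1}F^*,\ \E q^!\OO^\E_Z\bigr)\\
&\simeq\Phi(F,G).
\end{align*}
The second line uses that $\D_{Z\leftarrow W}$ is coherent. In the last one, $G$ is the direct image on $Z\times\overline\R$ of $\mathrm R^\E\OO^\E_Z$, where $\mathrm R^\E$ is the right adjoint of the quotient functor defining enhanced ind-sheaves. This last isomorphism is functorial in $F$.

The morphism $F\to\tau_cF$ becomes invertible after applying $\CC^\E\ctens$. By (E2), so does its dual. Hence, for this $G$, the morphism \eqref{zero} is an isomorphism for all $c$. It is also zero for large $c$. Thus $\Psi^j(F,G)=0$ for all $j$.
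\end{proof}

\section{Cauchy-Kowalevskaya-Kashiwara theorem}\label{s5}

We can now treat arbitrary holomorphic maps. Throughout, $f:X\to Y$ is a morphism of complex manifolds and $\lambda\in\{\varnothing,t,\w,\omega\}$.

\subsection{Statement of the theorems}

Adding holomorphic parameters in a manifold $Z$ replaces $f$ by $f\times\id_Z$ and $\M$ by $\M\boxtimes\D_Z$. The equations stay the same.

\begin{teo}\label{main}
For $\M\in D^b_{\rm coh}(\D_Y)$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] The map $f$ is admissible for $\M$.
\item[\rm(ii)] The morphism $\kappa^\lambda_{f\times\id_Z}(\M\boxtimes\D_Z)$ is an isomorphism for every complex manifold $Z$ and every $\lambda$.
\item[\rm(iii)] It is an isomorphism for $\lambda=t$ and $Z=\CC^{\dim X+\dim Y}$.
\end{itemize}
In particular, if $f$ is admissible for $\M$, then for every $\lambda$
\[
f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\OO^\lambda_Y)\xrightarrow{\ \sim\ }\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\OO^\lambda_X).
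\]
\end{teo}

\begin{cor}\label{corfuchs}
Let $\M$ be a coherent module. These conditions hold if $f$ is a closed embedding and $\M$ is Fuchsian along $X$. They also hold if $\OO_X\boxtimes\M$ is Fuchsian along the graph of $f$, and in particular if $f$ is non characteristic for $\M$.
\end{cor}

\begin{teo}\label{hol}
For $\M\in D^b_{\rm hol}(\D_Y)$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] The classical morphism $\kappa_f(\M):f^{-1}\sol(\M)\to\sol(\dinv f\M)$ is an isomorphism.
\item[\rm(ii)] The morphism $\kappa^\lambda_f(\M)$ is an isomorphism for some $\lambda$.
\item[\rm(iii)] It is an isomorphism for every $\lambda$.
\item[\rm(iv)] The map $f$ is admissible for $\M$.
\end{itemize}
\end{teo}

\subsection{Proof of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first a submanifold $i:X\hookrightarrow Y$. By Lemma \ref{coeff}, sections of $\Dd$ and $\J$ for $X\subset Y$ are also sections of $\Dd$ and $\J$ for $X\times Z\subset Y\times Z$. So \eqref{homotopy} shows that admissibility survives the addition of parameters. By Proposition \ref{suff}, admissibility of $X$ implies (ii) for $i$. By Proposition \ref{nec}, the case $\lambda=t$, $Z=\CC^{\dim Y}$ of (ii) implies admissibility of $X$.

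In general write $f=p\circ g$, where $g:X\hookrightarrow X\times Y$ is the graph embedding and $p$ is the projection. By (S4), the Cauchy morphism of the submersion $p\times\id_Z$ is an isomorphism for every coherent complex. Hence $\kappa^\lambda_{f\times\id_Z}(\M\boxtimes\D_Z)$ is an isomorphism if and only if $\kappa^\lambda_{g\times\id_Z}(\OO_X\boxtimes\M\boxtimes\D_Z)$ is one. The theorem follows from the case of the submanifold $g(X)$.

For a closed embedding, both notions of admissibility are thus equivalent to (ii), and so to each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfuchs}]
Apply Proposition \ref{fuchs}. If $f$ is non characteristic for $\M$, its graph is non characteristic for $\OO_X\boxtimes\M$, and Lemma \ref{examples} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
Theorem \ref{main} gives (iv)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial. Applying $\rho^{-1}$ gives (ii)$\Rightarrow$(i).

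Assume (i). Passing to the graph, we may suppose that $f=i$ is a closed embedding. Consider the triangle of algebraic local cohomology
\[
R\Gamma_{[X]}\M\to\M\to\M'\xrightarrow{+}.
\]
Its terms are holonomic \cite{Ka78}, and $\dinv i\M'=0$. The cohomology modules of the first term are supported by $X$. By Lemma \ref{examples} and Proposition \ref{fuchs}, $X$ is admissible for that term, which therefore satisfies (i). So $\M'$ satisfies (i) too, that is, $i^{-1}\sol(\M')=0$.

By Proposition \ref{vanish}, the source of $\kappa^t_{i\times\id_Z}(\M'\boxtimes\D_Z)$ is zero. Its target is zero because $\dinv i\M'=0$. By Proposition \ref{nec}, $X$ is admissible for $\M'$, and hence for $\M$.
\end{proof}

\subsection{A counterexample}

On $Y=\CC_x\times\CC^2_y$ put $\theta=y_1\partial_{y_1}+y_2\partial_{y_2}$ and
\[
A=\begin{pmatrix}y_1\partial_{y_2}&y_2\\ y_1&y_2\partial_{y_1}\end{pmatrix},\qquad P=(\theta+1)^4-\partial_xA,\qquad\M=\D_Y^2/\D_Y^2P .
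\]

\begin{prop}\label{counter}
{\rm(i)} For $X=\{y=0\}$, the classical morphism $\kappa_i(\M)$ is an isomorphism, but $\kappa^t_i(\M)$ and $\kappa^{\w}_i(\M)$ are not.

{\rm(ii)} For $X=\{0\}$, every $\kappa^\lambda_i(\M)$ is an isomorphism, but $X$ is not admissible for $\M$.
\end{prop}

\begin{proof}
Put $B=(\theta+1)^{-4}A$. It acts on vector monomials $(y^a,0)$ and $(0,y^a)$ with nonnegative coefficients. For a monomial of degree $k$ these coefficients have sum at most $(k+1)^{-3}$.

Call a \emph{chain} a sequence of vector monomials, each occurring in the image under $B$ of the preceding one. Degrees do not decrease along a chain. While the degree stays constant, the exponent of $y_1$ is strictly monotone. So a chain has at most $k+1$ terms of degree $k$, and the degree $k$ of its $h$-th term satisfies $h\le(k+1)^2$.

It follows that $B^j$ takes values in series of order at least $k$ when $j\ge k^2$. It also follows that $\|B^j\|\le(j!)^{-3/2}$ for the norms $\sum_a\|u_a\|r^{|a|}$, $0<r\le1$. Here $\|u_a\|$ is the sum of the suprema of the two components of $u_a(x)$ on a disc. By the first property,
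\[
P^{-1}=\sum_{j\ge0}\partial_x^jB^j(\theta+1)^{-4}
\]
is an inverse of $P$ over $\Dh$, for both choices of $X$. By the second property and the Cauchy inequalities, it preserves convergent germs at each point of $\{y=0\}$. In both cases, therefore, $\dinv i\M=0$ and $i^{-1}\sol(\M)=0$. So $\kappa_i(\M)$ is an isomorphism.

The chain
\[
(1,0),\ (0,y_1),\ (0,y_2),\ (y_2^2,0),\ (y_1y_2,0),\ (y_1^2,0),\ (0,y_1^3),\ \dots
\]
has exactly $k+1$ terms of each degree $k$, and no cancellation occurs in $B^j$. Thus, for each $l$, one coefficient of degree $l$ in $y$ of $P^{-1}(g(x),0)$ has the form
\begin{equation}\label{order}
p_l(\partial_x)g,\qquad p_l\in\CC[\xi],\quad\deg p_l\ge l^2/2 .
\end{equation}

(i) Suppose that $\kappa^\lambda_i(\M)$ is an isomorphism for $\lambda=t$ or $\lambda=\w$. Then $P$ is an automorphism of the sheaf $H^0(i^{-1}\OO^\lambda_Y)^2$. Let $U=\{|x-1|<1\}$, and let $g$ be holomorphic on $U$ and smooth up to the boundary. Then $(g,0)$ is a section of this sheaf on $U$. Since $H^0\OO^{\w}_Y\subset H^0\OO^t_Y$, Lemma \ref{model}(ii) gives $P^{-1}(g,0)\in\OO^t(U)\{y\}^2$. By Baire's theorem in the Fr\'echet space of such $g$, there are $C,N,m$ with
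\[
|p_l(\partial_x)g|\le C\,\|g\|_{C^m(\overline U)}\,\delta^{-N(l+1)}\qquad\text{for all }g\text{ and }l.
\]
Take $g=1/(x+\eps)$, evaluate at $x=\eps$, and let $\eps\to0^+$. This gives $\deg p_l\le m+N(l+1)$, which contradicts \eqref{order}.

(ii) On a point, every $\kappa^\lambda_i(\M)$ coincides with $\kappa_i(\M)$. If $X$ were admissible, $P$ would be injective on $(\Dh/\Dd)^2$ by Proposition \ref{alg}. The entries of $P^{-1}$ would then lie in $\Dd$. But by \eqref{order}, a Taylor coefficient of degree $l$ of $P^{-1}u$ at the origin depends on a Taylor coefficient of $u$ of degree at least $l^2/2$. This contradicts \eqref{bounds}.
\end{proof}

\end{document}
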